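# Positivity and Convergence Analysis of Sidi's Quadrature Rules on the Half Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1982 Sidi used Levin's sequence transformation to construct quadrature rules for the weight functions $x^\alpha e^{-x}$ and $x^\alpha E_p(x)$. Their weights were found numerically to be positive, but neither positivity nor convergence seems to have been proved for any value of the parameters. We settle both questions for $x^\alpha e^{-x}$. The weights are positive for every number of nodes if and only if $\alpha\le 7/5$, and the rules converge for all continuous integrands of polynomial growth if and only if $\alpha\le3$. For $x^\alpha E_p(x)$ we prove positivity and convergence in a range that contains $E_1$ and $E_2$, and we show that both fail for large $p$. A different shift in Levin's transformation restores both properties for all $\alpha>-1$ and $p>0$ with $\alpha+p>0$. Our starting point is the integral representation of transformation errors that Borghi and Weniger used for the Euler series.

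**AMS classification:** 65D32, 41A55, 65B10, 41A21, 33C15

## 1 Introduction

Quadrature on the half line and the summation of divergent series have been linked since the work of Stieltjes. If the moment series of a weight function is summed by Padé approximants, their poles and residues are the nodes and weights of the Gaussian rules. These weights are positive, and the stability and convergence of the rules rest on this fact.

Levin's transformation [7] and its relatives [20] often sum such series much faster than Padé approximants do. This led Sidi to build quadrature rules from them, first on a finite interval [14] and then on the half line [15]. The nodes are the zeros of a polynomial with very simple coefficients, and the same nodes serve a whole family of weight functions. Sidi showed that the rules on the half line are interpolatory and have distinct positive nodes. He also reported that the computed weights are positive.

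A proof has been slow to come. Lubinsky and Sidi [9] proved positivity for a rule of [14] on a finite interval, thirty years after its introduction. On the half line, Sidi and Lubinsky [17] added rules based on the factorial analogue of Levin's transformation and established biorthogonality relations. The distribution of zeros was studied in [8], and the subject is surveyed in [10]. We know of no proof of positivity or convergence for the rules of [15], even for the weight function $e^{-x}$.

Our tool comes from a different problem. Borghi and Weniger [4] studied the summation of the Euler series by the delta transformation. Starting from a factorial series of Borghi [2], they wrote the truncation error, divided by the first neglected term, as a moment integral over $[0,1]$. Finite differences can then be taken under the integral sign, and the transformation error becomes an explicit integral. Converging factors for our weight functions had been examined earlier by Sidi [16]. Later work concerns the location of poles [18] and faster growing moments [3]. It does not address the signs of the residues, which are the quadrature weights.

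We use the integral to count the zeros of the transformation error. In a wide range of parameters there are so many zeros that Sidi's rules turn out to be rational Gaussian rules. Outside this range, the same integral yields a power series for the weights, from which we obtain the sharp thresholds $7/5$ and $3$.

Sections 2 and 3 review interpolatory quadrature and Sidi's construction. Section 4 treats general shifts (Theorems 1 and 2). Sections 5 and 6 contain the two sharp results (Theorems 3 and 4). Examples follow in Section 7 and conclusions in Section 8. Auxiliary facts are collected in two appendices.

## 2 Quadrature Rules and Stieltjes Functions

### 2.1 A Review of Interpolatory Quadrature

Let $E_p(x)=\int_1^\infty e^{-xt}t^{-p}\,dt$. Throughout, $\alpha>-1$, and $w$ is one of the weight functions

$$w(x)=x^\alpha e^{-x},\qquad\qquad w(x)=x^\alpha E_p(x)\quad(p>0,\ \alpha+p>0).$$

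Their moments $\mu_r$ are $\Gamma(r+\alpha+1)$ and $\Gamma(r+\alpha+1)/(r+\alpha+p)$, respectively.

Let $D$ be a polynomial of degree $n$ with zeros $0<x_1<\dots<x_n$, and let $\ell_i$ be the corresponding Lagrange polynomials. The interpolatory rule

$$Q_n[f]=\sum_{i=1}^n\lambda_if(x_i),\qquad \lambda_i=\int_0^\infty w(x)\ell_i(x)\,dx,$$

is exact for polynomials of degree less than $n$. For $z\notin[0,\infty)$ put

$$H(z)=\int_0^\infty\frac{w(x)\,dx}{z-x},\qquad H_n(z)=\sum_{i=1}^n\frac{\lambda_i}{z-x_i},\qquad F(z)=\int_0^\infty\frac{w(x)D(x)}{z-x}\,dx.$$

Applying the rule to the polynomial $x\mapsto(D(z)-D(x))/(z-x)$ gives the first of the identities

$$H(z)-H_n(z)=\frac{F(z)}{D(z)},\qquad \lambda_i=-\frac{F(x_i+\mathrm i0)}{D'(x_i)}.\tag{2.1}$$

The second follows from the definition of $\lambda_i$ by dominated convergence.

We call a sequence of rules *convergent* if $Q_n[f]\to\int_0^\infty wf\,dx$ for every Borel function $f$ that is continuous almost everywhere and bounded in modulus by a polynomial. With $\lambda_i^\pm=\max(\pm\lambda_i,0)$, a sufficient condition is

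$$\lim_{n\to\infty}\sum_{i=1}^n\lambda_i^-(1+x_i)^k=0\qquad\text{for every }k\ge0.\tag{2.2}$$

Indeed, (2.2) and exactness imply that the measures with masses $\lambda_i^+$ at $x_i$ have moments tending to the $\mu_r$. By Carleman's condition, these moments determine $w\,dx$. The measures therefore converge weakly to $w\,dx$ [1, Section 30]. Their higher moments are bounded, so $f$ is uniformly integrable, and the claim follows. In particular, rules with positive weights are convergent.

Conversely, suppose that $\sum_i|\lambda_i|$ is unbounded. By the Banach–Steinhaus theorem, $Q_n[f]$ is then unbounded for some continuous $f$ vanishing at infinity.

### 2.2 Interpolation on the Negative Axis

Additional interpolation points force positivity. This mechanism is familiar from multipoint Padé approximation [6] and from quadrature for Nikishin systems [5].

Suppose that $F(-y_k)=0$ for $n-1$ distinct numbers $y_k>0$, and put $\omega(x)=\prod_k(x+y_k)$. By (2.1), the rule is exact for each $1/(x+y_k)$. By partial fractions, it is exact for $R/\omega$ whenever $R$ is a polynomial of degree at most $2n-2$. Choose $R=\ell_i^2$ and use $(x_i+y)/(x+y)\ge\min(1,x_i/x)$. This yields

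$$\lambda_i\ \ge\ \int_0^\infty w(x)\,\ell_i(x)^2\min(1,x_i/x)^{n-1}\,dx\ >\ 0.\tag{2.3}$$

The $y_k$ do not appear in (2.3), and both sides depend continuously on the nodes. Hence (2.3) persists when the nodes tend to distinct positive limits.

## 3 Sidi's Rules and Levin-Type Transformations

### 3.1 Construction of the Rules

Choose *shifts* $b_1,\dots,b_n>0$ and define

$$P(r)=\prod_{l=1}^n(r+b_l),\qquad D(x)=\sum_{r=0}^n(-1)^r\binom nr\frac{P(r)}{(\alpha+1)_r}\,x^r.\tag{3.1}$$

Let $s_r=\sum_{k<r}\mu_kz^{-k-1}$ be the partial sums of the moment series, and take the remainder estimates $\omega_r=(\alpha+1)_rz^{-r-1}$. We have $H(z)-s_r=z^{-r}\int_0^\infty x^rw(x)(z-x)^{-1}dx$. Consequently,

$$\frac{\Delta^n\{P(r)s_r/\omega_r\}}{\Delta^n\{P(r)/\omega_r\}}\bigg|_{r=0}=H(z)-\frac{F(z)}{D(z)}=H_n(z),$$

where $\Delta$ is the forward difference in $r$. The poles and residues of this Levin-type transformation thus form the interpolatory rule at the zeros of $D$.

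The choice $P(r)=(r+b)^n$ gives Levin's transformation, and $P(r)=(r+b)_n$ gives its factorial analogue. We call $P(r)=(r+1)^n$ the *standard shift*. It produces the rules of [15], whose nodes do not depend on $p$.

We shall repeatedly use the partial fraction identity

$$K(\sigma):=\sum_{r=0}^n(-1)^r\binom nr\frac{P(r)}{r+\sigma}=\frac{n!\,P(-\sigma)}{(\sigma)_{n+1}},\tag{3.2}$$

which follows by comparing residues. In particular, $K(b_l)=0$ for every $l$.

### 3.2 Location of the Nodes

Let $\theta=x\,d/dx$. Then $D=P(\theta)L$, where $L(x)={}_1F_1(-n;\alpha+1;x)$ is a multiple of a Laguerre polynomial. For $b>0$, the function $x^bf(x)$ vanishes at the origin when $f$ is a polynomial, and $(\theta+b)f=x^{1-b}(x^bf)'$. Rolle's theorem therefore shows that $D$ has $n$ simple positive zeros. Since $D(0)=1$, the sign of $D'(x_i)$ is $(-1)^i$.

For the standard shift we need the intermediate polynomials $D_j=(\theta+1)^jL$, $j\ge0$. All of them have degree $n$, and $D_n=D$. Their zeros $x_{j,1}<\dots<x_{j,n}$ satisfy

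$$x_{j+1,i}<x_{j,i}<x_{j+1,i+1},\qquad \sum_{i=1}^n\frac1{x_{j,i}}=-D_j'(0)=\frac{n2^j}{\alpha+1}.\tag{3.3}$$

In particular,

$$x_{j,1}\ge\frac{\alpha+1}{n2^j}.\tag{3.4}$$

## 4 Positivity Analysis for General Shifts

### 4.1 Integral Representation for the Transformation Error

Let $w(x)=x^\alpha e^{-x}$ and $y>0$. We write $1/(x+y)=\int_0^\infty e^{-u(x+y)}du$, integrate over $x$, and substitute $t=1/(1+u)$. This gives

$$\frac1{\Gamma(r+\alpha+1)}\int_0^\infty\frac{x^{r+\alpha}e^{-x}}{x+y}\,dx=e^y\int_0^1t^{r+\alpha-1}e^{-y/t}\,dt.$$

For $\alpha=0$ this is the representation of the converging factor used in [4]. As in that article, we take the finite difference under the integral sign:

$$e^{-y}F(-y)=-\Gamma(\alpha+1)\int_0^1t^{\alpha-1}e^{-y/t}\sum_{r=0}^n(-1)^r\binom nrP(r)\,t^r\,dt.\tag{4.1}$$

We now take the Mellin transform in $y$. For $c>\max(0,-\alpha)$ the double integral converges absolutely, and

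$$\int_0^\infty y^{c-1}e^{-y}F(-y)\,dy=-\Gamma(\alpha+1)\,\Gamma(c)\,K(\alpha+c).\tag{4.2}$$

### 4.2 The Laguerre Weight Function

By (3.2), the right-hand side of (4.2) vanishes at $c=b_l-\alpha$ whenever $b_l>\alpha$. Suppose that $n-1$ of the shifts are distinct and exceed $\alpha$. Then $e^{-y}F(-y)$ is orthogonal to $n-1$ distinct powers of $y$. By Appendix A it has at least $n-1$ positive zeros, so (2.3) holds. Passing to limits in the shifts removes the requirements of distinctness and strict inequality. This proves our first result.

**Theorem 1.** *Let $w(x)=x^\alpha e^{-x}$. If at least $n-1$ of the shifts satisfy $b_l\ge\alpha$, then all weights are positive. In particular, the rules are positive and convergent for $P(r)=(r+b)^n$ if $\alpha\le b$, and for $P(r)=(r+b)_n$ if $\alpha\le b+1$.*

If all $n$ shifts exceed $\alpha$, the argument gives $n$ zeros. For repeated shifts one differentiates (4.2) with respect to $c$ and uses the functions $y^c\log^ky$. In this case $H_n$ is a multipoint Padé approximant of $H$, with $n$ conditions at infinity and $n$ on the negative axis.

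### 4.3 The Exponential Integral Weight Functions

Now let $w(x)=x^\alpha E_p(x)$, with $F$ formed from this $w$. We may assume $n\ge2$. Suppose first that the shifts are distinct and that

$$\max(0,\alpha,\alpha+p-1)<b_l<\alpha+p.$$

Then $a_l=b_l-\alpha-p$ lies in $(-1,0)$, and $q_l=p+a_l$ is positive. From the moments and (3.2) we obtain

$$\int_0^\infty x^\alpha E_{q_l}(x)D(x)\,dx=\Gamma(\alpha+1)K(b_l)=0.\tag{4.3}$$

For $q>0$ we have [11, §8.19(i)]

$$S_q(x):=e^xE_q(x)=\frac1{\Gamma(q)}\int_0^\infty\frac{t^{q-1}e^{-t}}{x+t}\,dt.$$

For $-1<a<0$, the integral $\int_0^\infty u^a(u+t)^{-1}du$ is a positive constant times $t^a$. Hence, with a constant $C_l>0$,

$$S_{q_l}(x)=C_l\int_0^\infty u^{a_l}\,\frac{S_p(u)-S_p(x)}{x-u}\,du.\tag{4.4}$$

As is customary for Nikishin systems, we pass to the reciprocal of the Stieltjes function $S_p$. Equation (A.1) gives

$$\frac{S_p(u)-S_p(x)}{x-u}=S_p(u)S_p(x)\left[1+\int_{(0,\infty)}\frac{t\,d\rho(t)}{(x+t)(u+t)}\right],\tag{4.5}$$

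where $\rho$ is a positive measure with infinite support.

We insert (4.4) and (4.5) into (4.3). The kernels are positive and $x^\alpha E_{q_l}|D|$ is integrable, so Fubini's theorem applies. The result is

$$\int_0^\infty u^{a_l}S_p(u)\Phi(u)\,du=0\qquad(l=1,\dots,n),$$

where

$$\Phi(u)=\int_0^\infty wD\,dx-\int_{(0,\infty)}\frac{tF(-t)}{u+t}\,d\rho(t).$$

The function $\Phi$ is continuous because $tF(-t)$ is bounded. By Appendix A, it vanishes at $n$ distinct points $u_1,\dots,u_n>0$.

Assume that $F(-t)$ has at most $n-2$ positive zeros. Let $R$ be the monic polynomial with simple zeros at its sign changes. Since $\deg R\le n-2$, we can write

$$\frac{R(t)}{\prod_l(u_l+t)}=\sum_l\frac{\beta_l}{u_l+t},\qquad\sum_l\beta_l=0.$$

It follows that

$$0=\sum_l\beta_l\Phi(u_l)=-\int_{(0,\infty)}\frac{tF(-t)R(t)}{\prod_l(u_l+t)}\,d\rho(t).$$

The integrand has constant sign and finitely many zeros, while $\rho$ has infinite support. This is a contradiction. So $F(-t)$ has at least $n-1$ positive zeros, and (2.3) holds. Passing to limits in the shifts, we arrive at the following result.

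**Theorem 2.** *Let $w(x)=x^\alpha E_p(x)$. If all shifts satisfy*

$$\max(\alpha,\alpha+p-1)\le b_l\le\alpha+p,$$

*then all weights are positive. In particular, the rules with the standard shift are positive and convergent if $\alpha\le1\le\alpha+p\le2$, which includes $w=E_1$ and $w=E_2$. The rules with $P(r)=(r+\alpha+p)^n$ are positive and convergent for all admissible $\alpha$ and $p$.*

### 4.4 Failure for Large $p$

Some restriction on $p$ is necessary. Take the standard shift, $\alpha=0$ and $p>1$. The polynomial $(1-D(x))/x$ interpolates $1/x$ at the nodes, so

$$\sum_i\frac{\lambda_i}{x_i}=-\sum_{r=1}^n(-1)^r\binom nr\frac{(r+1)^n}{r(r+p-1)}=\frac1{p-1}\left[n+\sum_{l=1}^n\frac1l-\frac1{p-1}+K(p-1)\right].$$

Here we used (3.2) at $\sigma=p-1$ and in the limit $\sigma\to0$. Moreover, $K(p-1)\sim\Gamma(p-1)\,n^{1-p}(2-p)^n$ for $p>2$.

If $p>3$, the sum is negative for large odd $n$, so some weight is negative. If $p>4$, then (3.4) gives $\sum_i|\lambda_i|\ge x_1|\sum_i\lambda_i/x_i|\to\infty$, so the rules are not convergent.

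## 5 Positivity Analysis for the Standard Shift

In Sections 5 and 6 we take $w(x)=x^\alpha e^{-x}$ and $P(r)=(r+1)^n$. Theorem 1 covers $\alpha\le1$, so we assume $\alpha>1$. We put

$$\delta=\alpha-1,\qquad\kappa_n=\frac{\Gamma(\alpha+1)\,n!}{(\alpha)_{n+1}}\sim\Gamma(\alpha)\Gamma(\alpha+1)\,n^{-\alpha}.$$

### 5.1 An Explicit Expression for the Weights

Let $\alpha$ not be an integer. For noninteger $\sigma$ we have [11, §8.19(iv)]

$$\int_0^1t^{\sigma-1}e^{-y/t}\,dt=E_{\sigma+1}(y)=\Gamma(-\sigma)y^\sigma+\sum_{k\ge0}\frac{(-y)^k}{k!\,(\sigma-k)}.$$

We insert this into (4.1) with $\sigma=r+\alpha$. The first terms add up to $\Gamma(-\alpha)y^\alpha D(-y)$. The others add up to $\sum_kK(\alpha-k)(-y)^k/k!$. By (3.2) and analytic continuation,

$$e^zF(z)=-\kappa_nY_n(z)-\Gamma(\alpha+1)\Gamma(-\alpha)(-z)^\alpha D(z),$$

where the entire functions $Y_j$ are defined by

$$Y_j(x)=\sum_{k\ge0}c_k(k-\delta)^jx^k,\qquad c_k=\frac{(-n-\alpha)_k}{(1-\alpha)_k\,k!}.$$

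Equation (2.1) now gives

$$\lambda_i=\kappa_n\,e^{-x_i}\,\frac{Y_n(x_i)}{D'(x_i)}.\tag{5.1}$$

Thus $\lambda_i$ has the sign of $(-1)^iY_n(x_i)$.

### 5.2 Counting Zeros

Fix $n$, let $\alpha\in(1,2)\cup(2,3)$, and put $m=\lfloor\alpha\rfloor$. We drop from $Y_j$ the terms with $k<\delta$ and define, for real $\tau$,

$$Z_j=\sum_{k\ge m}c_k(k-\delta)^jx^k,\qquad U_j=x^\alpha D_j,\qquad T_j=Z_j+\tau U_j.$$

Then $T_{j+1}=(\theta-\delta)T_j$. Our aim is to show that $Z_n$ alternates in sign at the nodes.

**(a) Sign changes.** The sign of $c_k$ is $(-1)^{k-m}$ for $m\le k\le n+m+1$, and $(-1)^{n+1}$ for all larger $k$. The exponents $\alpha+r$ of $U_j$ lie one in each interval $(m+r,m+r+1)$, $0\le r\le n$. So for every $\tau$, the coefficients of $T_j$ and of $\theta T_j$ have exactly $n+1$ sign changes.

By Appendix A, each of these two functions has at most $n+1$ positive zeros, counted with multiplicity. Both are positive near $0$, and $(-1)^{n+1}T_j(x)\to+\infty$ as $x\to\infty$.

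**(b) Regular levels.** Call the level $j$ *regular* if $T_j$ has $n+1$ distinct positive zeros for every $\tau$. This is equivalent to

$$A_{j,i}:=(-1)^iZ_j(x_{j,i})>0,\qquad i=1,\dots,n.\tag{5.2}$$

Indeed, if (5.2) holds, then the signs of $T_j$ near $0$, at the $x_{j,i}$ and near infinity produce zeros

$$z_{j,1}<x_{j,1}<z_{j,2}<\dots<x_{j,n}<z_{j,n+1}.\tag{5.3}$$

Conversely, at a regular level no $T_j$ has a multiple positive zero, by (a). Since $U_j$ has none either, the Wronskian $Z_jU_j'-Z_j'U_j$ does not vanish on $(0,\infty)$. It is positive near $0$ because $\alpha>m$. Evaluating it at $x_{j,i}$ gives (5.2).

If level $j$ is regular, so is level $j+1$. This follows from Rolle's theorem for $x^{-\delta}T_j$, which vanishes at $0$.

**(c) Critical values.** Fix $\tau$. Suppose that for every $j\ge0$ the function $T_j'$ has $n+1$ positive zeros $t_{j,1}<\dots<t_{j,n+1}$. By (a) they are simple, and there are no others. Put $M_{j,i}=(-1)^{i-1}T_j(t_{j,i})$. We claim that

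$$M_{j,1}>0,\qquad M_{j+1,i+1}>\delta M_{j,i}\quad(1\le i\le n).\tag{5.4}$$

The first inequality holds because $T_j$ increases from $T_j(0)=0$. For the second, Rolle's theorem for $x^{-\delta}\theta T_j$ gives $t_{j+1,i}<t_{j,i}<t_{j+1,i+1}$. The function $(-1)^iT_{j+1}$ increases between the two outer points. At the middle point $T_{j+1}=-\delta T_j$, so its value there is $\delta M_{j,i}$.

**(d) For $1<\alpha<2$, every level is regular.** It suffices to treat level $0$. Both $Y_0={}_1F_1(-n-\alpha;1-\alpha;x)$ and $U_0$ solve

$$xG''+(1-\alpha-x)G'+(n+\alpha)G=0.$$

Their Wronskian is $Y_0U_0'-Y_0'U_0=\alpha x^{\alpha-1}e^x$. Hence

$$Y_0(x_{0,i})=\frac{\alpha e^{x_{0,i}}}{x_{0,i}L'(x_{0,i})},\tag{5.5}$$

which has the sign $(-1)^i$.

To bound its modulus we use Sonin's method [19, §7.31]. Choose $\tau$ so that $G=Y_0+\tau U_0$ satisfies $G'(x_{0,i})=0$. The differential equation gives

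$$\left(G^2+\frac{xG'^2}{n+\alpha}\right)'=\frac{2\alpha-1+2x}{n+\alpha}\,G'^2.$$

The expression in parentheses therefore increases strictly from its value $1$ at $x=0$. It follows that $|Y_0(x_{0,i})|>1$. Since $Z_0=Y_0-1$, this proves (5.2) for $j=0$.

**(e) For $2<\alpha<3$, level $n$ is regular.** Termwise differentiation shows that $T_j'/c_1$ is the function $T_j$ formed with the parameters $\alpha-1$ and $\alpha\tau/c_1$. By (d), it has $n+1$ positive zeros for every $j$, so (c) applies. It gives

$$M_{n,i}\ge\delta^{i-1}M_{n-i+1,1}>0,\qquad 1\le i\le n+1.$$

Thus $T_n$ takes the signs $+,-,\dots,(-1)^n$ at its critical points. It has the sign $(-1)^{n+1}$ near infinity, and so it has $n+1$ positive zeros.

### 5.3 Positivity for $1<\alpha\le7/5$

Here $0<\delta\le2/5$ and $Y_n=Z_n+(-\delta)^n$. By (5.1), it suffices to prove $A_{n,i}>\delta^n$ for all $i$. We treat the first node at every level and then pass to the other nodes.

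**Step 1. We show that**

$$\frac{A_{j+1,1}}{x_{j+1,1}^2}\ge(2-\delta)\,\frac{A_{j,1}}{x_{j,1}^2}.\tag{5.6}$$

Put $V_j=x^{-2}T_j$ and $\xi=x_{j+1,1}$. Choose $\tau$ so that $V_{j+1}'(\xi)=0$. This is possible because $\xi$ is a simple zero of $U_{j+1}$.

Consider the coefficients of $(\theta-2)T_{j+1}$. Those of $x$, $x^\alpha$, $x^2$, $x^{\alpha+1}$ and $x^3$ have the signs

$$-,\quad-\operatorname{sgn}\tau,\quad0,\quad-\operatorname{sgn}\tau,\quad+.$$

The later signs are as in (a), so there are $n$ sign changes in all. Hence $V_{j+1}$ has exactly one critical point between any two consecutive positive zeros.

By (5.3), its minimum on $(z_{j+1,1},z_{j+1,2})$ is attained at $\xi$. On the two adjacent intervals it is positive. By (3.3) and (5.3), these three intervals with their endpoints cover $(0,x_{j,1}]$. Therefore $V_{j+1}\ge V_{j+1}(\xi)$ on $(0,x_{j,1}]$.

Now $V_{j+1}=(\theta+2-\delta)V_j$, and $x^{2-\delta}V_j$ vanishes at $0$. For $x=x_{j,1}$ we obtain

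$$(2-\delta)V_j(x)=\frac{2-\delta}{x^{2-\delta}}\int_0^xs^{1-\delta}V_{j+1}(s)\,ds\ \ge\ V_{j+1}(\xi).$$

This is (5.6).

**Step 2. We show that $A_{j,1}>\delta^j$ for $j\ge1$.** Put $h=\sum_{i\ge2}x_{0,1}/x_{0,i}\ge0$. By (3.3) and (3.4),

$$x_{0,1}=\frac{(\alpha+1)(1+h)}n,\qquad\frac{x_{j,1}}{x_{0,1}}\ge\frac{2^{-j}}{1+h}.$$

We also have

$$|x_{0,1}L'(x_{0,1})|=\prod_{i\ge2}\Bigl(1-\frac{x_{0,1}}{x_{0,i}}\Bigr)\le e^{-h}.$$

So (5.5) gives $A_{0,1}\ge1+\alpha e^h$. Iterating (5.6), we find

$$\frac{A_{j,1}}{\delta^j}\ge\gamma^j\,\frac{1+\alpha e^h}{(1+h)^2},\qquad\gamma=\frac{2-\delta}{4\delta}.$$

For $\delta\le2/5$ we have $\gamma\ge1$ and $\gamma\alpha=(2/\delta+1-\delta)/4\ge7/5$. The right-hand side is therefore at least $(1+\frac75e^h)/(1+h)^2$. This exceeds $1$, because

$$\max_{h\ge0}\,(h^2+2h)e^{-h}=(2+2\sqrt2)\,e^{-\sqrt2}<\tfrac65.$$

**Step 3. We pass to the $i$th node.** Choose $\tau$ so that $T_n'(x_{n,i})=0$. Every $T_j$ vanishes at $0$ and at $n+1$ positive points. So (c) applies, and $t_{j,k+1}$ is the only critical point in $(z_{j,k},z_{j,k+1})$.

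This interval also contains $x_{j,k}$. Hence $M_{j,k+1}\ge A_{j,k}$ for all $j$ and $k$, and $M_{n,i+1}=A_{n,i}$ by our choice of $\tau$. From (5.4) and Step 2 we conclude that

$$A_{n,i}=M_{n,i+1}\ge\delta^{i-1}M_{n-i+1,2}\ge\delta^{i-1}A_{n-i+1,1}>\delta^n.$$

All weights are therefore positive.

### 5.4 Negative Weights for $\alpha>7/5$

First let $7/5<\alpha<2$. Put $\sigma_k=\sum_ix_i^{-k}$. The coefficients of $D$ give $\sigma_1=n2^n/(\alpha+1)$ and $\sigma_2=\sigma_1^2-O(n^23^n)$. Since $\sigma_2\le\sigma_1/x_1$, the quantity $X=n2^nx_1$ is bounded as $n\to\infty$.

For $k\ge1$ we have

$$0<\frac{k-\delta}{2^k}\le\eta:=\frac{2-\delta}4,\qquad|(-n-\alpha)_k|\le n^k(1+\alpha)_k.$$

Consequently,

$$|Y_n(x_1)-(-\delta)^n|\le\eta^n\sum_{k\ge1}\frac{(1+\alpha)_k\,X^k}{|(1-\alpha)_k|\,k!}=O(\eta^n).$$

The condition $\delta>2/5$ means exactly that $\eta<\delta$. By (5.1), $\lambda_1<0$ for all large even $n$.

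Now let $\alpha\ge2$, integer values included. The polynomial $[1-D(x)(1-D'(0)x)]/x^2$ has degree $n-1$ and interpolates $x^{-2}$ at the nodes. Integrating it against $w$ and using (3.2), we find

$$\sum_i\frac{\lambda_i}{x_i^2}=\Gamma(\alpha-1)-\Gamma(\alpha+1)K(\alpha-1)+\kappa_n(-\delta)^n\left(1-\frac{n2^n}{\alpha+1}\right).\tag{5.7}$$

Here $\delta\ge1$ and $|K(\alpha-1)|\le\delta^n$, so the last term dominates. The sum is negative for large even $n$, and some weight must be negative. Together with Theorem 1 and Section 5.3, this proves the first of our two main results.

**Theorem 3.** *For $w(x)=x^\alpha e^{-x}$ and the standard shift, all weights are positive for every $n$ if and only if $\alpha\le7/5$. If $\alpha>7/5$, there is a negative weight for every sufficiently large even $n$.*

## 6 Convergence Analysis for the Standard Shift

### 6.1 An Estimate of the Negative Weights

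We verify (2.2) for $1<\alpha\le3$. Let $\alpha$ first be a noninteger. By Section 5.2, level $n$ is regular, so $Z_n(x_i)/D'(x_i)>0$.

The difference $Y_n-Z_n$ equals $(-\delta)^n$ if $\alpha<2$. If $\alpha>2$, it equals $(-\delta)^n+c_1(1-\delta)^nx$ with $c_1=(n+\alpha)/\delta$. In both cases its modulus is at most $2^n(1+2x)$ for $x>0$. Hence (5.1) gives

$$\lambda_i^-\le\kappa_n\,2^n\,\frac{(1+2x_i)e^{-x_i}}{|D'(x_i)|}.\tag{6.1}$$

Both sides are continuous in $\alpha$, so (6.1) also holds for $\alpha=2$ and $\alpha=3$.

Applying Appendix B $n$ times gives $|D'(x_i)|\ge2^n|L'(x_{0,i})|$. The Gauss–Laguerre weights are [19, §15.3]

$$\lambda_i^G=\frac{\Gamma(\alpha+1)\,n!}{(\alpha+1)_n\,x_{0,i}\,L'(x_{0,i})^2},$$

and they satisfy $\sum_i\lambda_i^Gx_{0,i}=\Gamma(\alpha+2)$. By the Cauchy–Schwarz inequality,

$$\sum_i\frac1{|L'(x_{0,i})|}\le\left(\frac{n(\alpha+1)(\alpha+1)_n}{n!}\right)^{1/2}=O\bigl(n^{(\alpha+1)/2}\bigr).$$

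The function $(1+2x)(1+x)^ke^{-x}$ is bounded on the half line, and $\kappa_n=O(n^{-\alpha})$. Therefore

$$\sum_i\lambda_i^-(1+x_i)^k=O\bigl(n^{(1-\alpha)/2}\bigr)\to0.$$

This is (2.2).

### 6.2 Divergence for $\alpha>3$

From (5.7) and (3.4) we obtain, for large $n$ and with a constant $C>0$,

$$\sum_i|\lambda_i|\ \ge\ x_1^2\,\Bigl|\sum_i\frac{\lambda_i}{x_i^2}\Bigr|\ \ge\ C\,n^{-\alpha-1}\Bigl(\frac{\alpha-1}2\Bigr)^n.$$

This tends to infinity if $\alpha>3$. In view of Section 2.1 and Theorem 1, we have proved our second main result.

**Theorem 4.** *For $w(x)=x^\alpha e^{-x}$ and the standard shift, the rules are convergent if and only if $\alpha\le3$. If $\alpha>3$, then $\sum_i|\lambda_i|$ grows at least exponentially, and $Q_n[f]$ is unbounded for some continuous $f$ vanishing at infinity.*

Sidi [15] also considered the weight function $|x|^\beta e^{-x^2}$ on the real line. With $\alpha=(\beta-1)/2$, the substitution $x\mapsto x^2$ gives a symmetric rule with nodes $\pm\sqrt{x_i}$ and weights $\lambda_i/2$. By Theorems 3 and 4, these rules are all positive exactly when $\beta\le19/5$, and convergent exactly when $\beta\le7$.

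## 7 Numerical Examples

For $n=2$ and the standard shift,

$$D(x)=1-\frac{8x}{\alpha+1}+\frac{9x^2}{(\alpha+1)(\alpha+2)},\qquad\lambda_1=\frac{\mu_0x_2-\mu_1}{x_2-x_1},\qquad\lambda_2=\mu_0-\lambda_1.$$

The following values are illustrations only and are not used in the proofs.

| $w(x)$ | $x_1$ | $x_2$ | $\lambda_1$ | $\lambda_2$ |
|---|---|---|---|---|
| $e^{-x}$ | 0.1353 | 1.6425 | 0.4263 | 0.5737 |
| $E_1(x)$ | 0.1353 | 1.6425 | 0.7580 | 0.2420 |
| $E_2(x)$ | 0.1353 | 1.6425 | 0.3237 | 0.1763 |
| $x^{7/5}e^{-x}$ | 0.3377 | 2.6845 | 0.1506 | 1.0916 |
| $x^3e^{-x}$ | 0.5742 | 3.8703 | −0.2362 | 6.2362 |

For $x^\alpha e^{-x}$, the two-point rule has a negative weight exactly when $D(\alpha+1)>0$, that is, when $\alpha>5/2$. The true threshold $7/5$ emerges only at higher orders.

## 8 Conclusions and Outlook

For the Laguerre weight function, Sidi's rules fall into three classes:

- For $-1<\alpha\le7/5$ they are positive and convergent.
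- For $7/5<\alpha\le3$ they are convergent, although negative weights occur.
- For $\alpha>3$ they diverge for some continuous integrands.

The failures come from the fixed shift. Using $P(r)=(r+b)^n$ with $b=\alpha+1$ for $x^\alpha e^{-x}$, or $b=\alpha+p$ for $x^\alpha E_p(x)$, always gives positive and convergent rules at no extra cost. In the second case the nodes then depend on $p$.

For $x^\alpha E_p(x)$ with the standard shift, our classification is not complete. When $\alpha=0$, we leave positivity undecided for $0<p<1$ and $2<p\le3$, and convergence undecided for $0<p<1$ and $2<p\le4$. For the factorial transformation we have only the sufficient condition of Theorem 1. Rates of convergence are a further open matter. They would follow from sufficiently precise information on the interpolation points found in Section 4.

## Appendix A: Sign Changes and Stieltjes Functions

**Descartes' rule** [12, Part V]. Let $f(x)=\sum_ka_kx^{e_k}$ be a nonzero sum with strictly increasing real exponents. Suppose that it is finite, or that $e_k\to\infty$ and it converges absolutely for all $x>0$. If the coefficients have $N$ sign changes, then $f$ has at most $N$ positive zeros, counted with multiplicity.

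For the proof, choose a number $e$ between two exponents at which the sign changes. The coefficients of $(x^{-e}f)'$ have $N-1$ sign changes, and Rolle's theorem completes the induction.

**Orthogonality.** Let $g$ be continuous on $(0,\infty)$. Suppose that $\int_0^\infty g(x)x^e\,dx=0$, with absolute convergence, for $N$ distinct exponents $e$. Then $g$ has at least $N$ positive zeros.

Otherwise $g$ changes sign at $k<N$ points. Some nontrivial combination of $k+1$ of the powers vanishes at these points. By Descartes' rule, these zeros are simple and there are no others. The product of this combination with $g$ has constant sign and cannot have integral zero.

**Reciprocals.** The reciprocal of a nonzero Stieltjes function is a complete Bernstein function [13, Theorems 6.2 and 7.3]. Since $xS_p(x)\to1$ as $x\to\infty$, this means that

$$\frac1{S_p(x)}=C+x+\int_{(0,\infty)}\frac x{x+t}\,d\rho(t),\tag{A.1}$$

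with $C\ge0$ and a positive measure $\rho$ satisfying $\int(1+t)^{-1}d\rho(t)<\infty$. The support of $\rho$ is infinite. Otherwise $S_p$ would be rational, whereas its asymptotic series at infinity diverges.

## Appendix B: An Inequality for Derivatives at the Zeros

Let $g$ be a real polynomial of degree $n$ with zeros $0<x_1<\dots<x_n$. Put $f=xg$ and $x_0=0$. Let $y$ be the zero of $f'=(\theta+1)g$ in $(x_{i-1},x_i)$. We prove that

$$|f''(y)|\ge2\,|g'(x_i)|.\tag{B.1}$$

Put $d=x_i-y$, and $u_k=d/(y-x_k)$ for $0\le k\le n$, $k\ne i$. Then $u_k\ge u_0>0$ for $k<i$, and $-1<u_k<0$ for $k>i$. The equation $f'(y)=0$ gives $\sum_ku_k=1$. From the product formula for $f$ we obtain

$$|f''(y)|=\frac{|f(y)|}{d^2}\Bigl(1+\sum_ku_k^2\Bigr),\qquad|g'(x_i)|=\frac{|f(y)|}{d^2}\,u_0\,\Pi,\qquad\Pi=\prod_{k\ne0,i}(1+u_k).$$

So we must show that $2u_0\Pi\le1+\sum_ku_k^2$.

If $i=1$, then $\Pi\le1$, and the claim follows from $2u_0\le1+u_0^2$.

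If $i\ge2$, we use $1+u\le e^u$ and the fact that $(1+u)e^{-u}$ decreases for $u>0$. This gives

$$\Pi\le(1+u_1)e^{1-u_0-u_1}\le(1+u_0)e^{1-2u_0}.$$

Since $se^{1-s}\le1$ for all real $s$, it follows that $2u_0\Pi\le1+u_0$. Finally, $\sum_ku_k^2\ge u_0\sum_{k<i}u_k\ge u_0$. This proves (B.1).
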